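\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\qz}{{\mathbb Q}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\grass}{{\rm G}(k,n)}
\newcommand{\IE}{\mathit{IE}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Mbar}{\overline M}
\newcommand{\bflm}{{\underline\lambda}}
\newcommand{\bfmu}{{\underline\mu}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
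\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{{\hfill$\Diamond$}\vspace{1.5ex}}

\begin{document}

\begin{center}
{\LARGE On Hodge Numbers\\[4pt]
of Spaces of Maps to Grassmannians\\[4pt]
and\\[8pt]
the Formula of Vafa and Intriligator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\section*{Introduction}
The formula of Vafa and Intriligator, proved by Siebert and Tian
\cite[Theorem~4.6]{ST}, evaluates the invariants that count maps from a
fixed Riemann surface to the Grassmannian $\grass$ taking given points
into given Schubert varieties. It requires the conditions to cut the
space of maps down to dimension zero. In this note we remove that
requirement. For every genus, every degree and arbitrary Schubert
conditions we determine the Hodge--Deligne polynomial of the space of
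solutions, and all Hodge numbers of the intersection cohomology of its
Pl\"ucker compactification. In dimension zero the answer is the formula
of Vafa and Intriligator.

Let $C$ be a smooth complex projective curve of genus $g$ with distinct
points $p_1,\ldots,p_s$. A map $C\to\grass$ is a subbundle of
$\calo_C^n$. Siebert and Tian obtain transversality by perturbing the
Cauchy--Riemann equation. We obtain it by replacing $\calo_C^n$ with a
general bundle $F$ of rank $n$, whose degree $D$ may be arbitrary. Fix
general complete flags in the fibres $F_{p_\nu}$. Let $\calp_k$ be the
set of partitions in a $k\times(n-k)$ rectangle, and $\Omega_\lambda$ the
Schubert cell of codimension $|\lambda|$. For
$\bflm=(\lambda^1,\ldots,\lambda^s)\in\calp_k^s$ put
\[
  M_d(\bflm)=\{S\subset F\mbox{ subbundle of rank $k$ and degree $-d$}
  \mid S_{p_\nu}\in\Omega_{\lambda^\nu}\mbox{ for all }\nu\}.
\]
This variety is empty or smooth of dimension
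\[
  e=e(d)=nd+kD-k(n-k)(g-1)-\textstyle\sum_\nu|\lambda^\nu|.
\]
Through $S\mapsto\det S$ it lies in the projective scheme of rank one
subsheaves of $\bigwedge^kF$, and we denote its closure by
$\Mbar_d(\bflm)$. Both spaces are preserved by the duality
$S\mapsto S^\perp\subset F^*$. It is therefore no restriction to assume
$2k\le n$.

Write $E(X)\in\gz[u,v]$ for the Hodge--Deligne polynomial, $L=uv$, and
$\IE(X)=\sum(-1)^{p+q}h^{p,q}(\IH^{p+q}(X))u^pv^q$ for $X$ projective. Put
\[
  \zeta(z)=\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-Lz)},\quad
  \zeta_k(z)=\prod_{i=0}^{k-1}\zeta(L^iz),\quad
  w_k=\frac{(1-u)^g(1-v)^g}{L-1}\prod_{i=1}^{k-1}\zeta(L^i).
\]
A function $\ph:\calp_k\to\qz(L)[z]$ will also be regarded as a function
on $\grass$ that is constant on cells, and $1_\mu$ denotes the
characteristic function of $\Omega_\mu$. The invariants to be computed are
the Laurent series
\[
  \langle\ph_1,\ldots,\ph_s\rangle_k(z)=\zeta_k(z)\sum_{d,\,\bfmu}
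  \ph_1(\mu^1)\cdots\ph_s(\mu^s)\,E(M_d(\bfmu))\,z^d .
\]
For $k=0$ this is just the product of the $\ph_\nu$. For $j\le k$ let
$\rho_j\ph$ be the function on ${\rm G}(j,n)$ obtained by averaging $\ph$
over the $k$-planes that contain a given $j$-plane, see (\ref{radon}).

The critical points of the Landau--Ginzburg potential are deformed as
follows. With $R_{ab}=1-(1+y)\xi_b+y\xi_a\xi_b$ consider the equations
\begin{equation}\label{bethe}
  B_a:=(-1)^{k-1}\xi_a^n\prod_{b\ne a}\frac{R_{ab}}{R_{ba}}=z,
  \qquad a=1,\ldots,k.
\end{equation}
Up to order they have $\binom nk$ solutions $\xi$ whose entries are
distinct power series in $z^{1/n}$ without constant term. Put
\begin{align*}
  J&=\det\Big(\frac{\partial\log B_a}{\partial\xi_b}\Big)
     \prod_a\xi_a^n(1-\xi_a)(1-y\xi_a)
     \prod_{a\ne b}\frac{R_{ab}}{\xi_a-\xi_b},\\
  \Psi_\mu&=\prod_{a=1}^k\frac{1-\xi_a}{1-y^{a-1}z}\
     \sum_{\sigma\in{\mathfrak S}_k}\sigma\Big(\prod_a\xi_a^{\mu_a+k-a}
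     \prod_{a<b}\frac{R_{ab}}{\xi_a-\xi_b}\Big).
\end{align*}

\begin{theorem}\label{main}
Let $0<2k\le n$, and let $g,d,D,s$ and $\bflm$ be arbitrary.
\begin{itemize}
\item[\rm(a)] $\Mbar_d(\bflm)$ has a small resolution, and
\[
  \sum_d\IE(\Mbar_d(\bflm))\,z^d
  =\langle P_{\lambda^1},\ldots,P_{\lambda^s}\rangle_k
\]
for the functions $P_\lambda:\calp_k\to\gz[L,z]$ given explicitly by
{\rm(\ref{pfinal})--(\ref{Pdef})}.
\item[\rm(b)] For $u=y$, $v=1$ and all $\bfmu\in\calp_k^s$,
\[
  \langle1_{\mu^1},\ldots,1_{\mu^s}\rangle_k
  =\sum_\xi(\xi_1\cdots\xi_k)^{-D}\,J^{g-1}\,
  \Psi_{\mu^1}\cdots\Psi_{\mu^s}.
\]
\item[\rm(c)] The series $\langle\ \rangle_j$, $j\le k$, are rational
functions of $z$. Put
$P_{\lambda,j}=\rho_j\big(P_\lambda|_{z=L^{j-n}}\big)$. Then, modulo
rational functions in $u,v$ of degree $\le e$,
\[
  \IE(\Mbar_d(\bflm))\equiv\sum_{j=0}^{k-1}
  L^{(n-j)d+(k-j)(D-(n-j)(g-1))}\,w_{k-j}\,
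  \langle P_{\lambda^1,j},\ldots,P_{\lambda^s,j}\rangle_j(L^{k-n}).
\]
\end{itemize}
Together with Poincar\'e duality these formulas determine $E(M_d(\bflm))$
and all Hodge numbers of $\IH^*(\Mbar_d(\bflm))$, by a finite recursion
on $k$.
\end{theorem}

Thus the $\chi_y$-genus has a closed formula, while the individual Hodge
numbers are given recursively. If $e=0$, the term of lowest order in $z$
in (b) reads
\[
  \sharp M_d(\bflm)=\sum_\xi(\xi_1\cdots\xi_k)^{-D}
  \Big(\frac{n^k\prod_a\xi_a^{n-1}}{\prod_{a\ne b}(\xi_a-\xi_b)}\Big)^{g-1}
  s_{\lambda^1}(\xi)\cdots s_{\lambda^s}(\xi),
\]
where $s_\lambda$ is the Schur polynomial and $\xi$ runs through the sets
of $k$ distinct $n$-th roots of $(-1)^{k-1}$. For $D=0$ and partitions
with one column this is the formula of Vafa and Intriligator, with the
signs of \cite{MO}. For $g=d=D=0$ the space $\Mbar_d(\bflm)$ is the
intersection of $s$ Schubert varieties in general position in $\grass$,
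so the theorem includes the intersection cohomology of all such
intersections. In any genus the Hodge numbers obtained for $D=0$ are also
those for the trivial bundle, that is for actual maps $C\to\grass$, as
soon as $d-e$ exceeds a constant (Theorem~\ref{trivial}).
\vspace{3ex}

Earlier extensions of the formula compute intersection numbers or Euler
characteristics. Bertram \cite{Be} related it to Quot schemes and to
arbitrary Schubert classes. Holla \cite{Ho} and Goller \cite{Go} treated
general bundles. Marian and Oprea \cite{MO} reproved it by localization,
and their method has since been carried over to $K$-theory \cite{SZ} and
to partial flags \cite{OSX}. Betti numbers of Quot schemes of positive
rank quotients were found by Str{\o}mme \cite{St} in genus zero.
Monavari and Ricolfi \cite{MR} obtained the motives of smooth
unobstructed hyperquot schemes of split bundles. These two computations
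use a torus action, which in general is lost on passing to general
bundles or flags. We know of no previous determination of the Hodge
numbers in Theorem~\ref{main}, even for $g=d=0$ and arbitrary $\bflm$.

Several ideas in the proof come from elsewhere. Equations (\ref{bethe})
are the Bethe equations of the XXZ chain, and a formula of the shape (b)
is predicted by Nekrasov and Shatashvili \cite{NS}. Our proof of (b) in
Chapter~2 follows the method of \cite{MO} and \cite{OP}, and the
$\Psi_\mu$ are a form of the weight functions of \cite{FRW}. The
resolution in Chapter~3 combines a periodic version of Zelevinsky's
construction \cite{Ze} with Quot schemes, whose use as small resolutions
goes back to Kuznetsov \cite{Ku}. For the local intersection cohomology
of such compactifications see \cite{BFGM}. Chapter~4 rests on the
ampleness theorem of Fulton and Lazarsfeld \cite{FL} and on the principle
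that Lefschetz theorems survive semismall maps \cite{dCM}. The series
$\langle\ \rangle_k$ are motivic Eisenstein series in the sense of
Kapranov \cite{Ka}. The residue formula of Chapter~5 is an analogue of
the first term identity of Kudla and Rallis \cite{KR}, compare \cite{HM}
for ${\rm GL}_n$. We prove it with Hall algebra techniques as in
\cite{Br}.


\section{Definitions and transversality}
The invariant $E$ extends to stacks of finite type with affine
stabilizers and then takes values in $\qz(u,v)$, see \cite{BD}, \cite{Br}.
We write $\deg$ for the total degree on this field, so $\deg L=2$.
Infinite sums are taken in the completion in which $L^{-m}\to0$. We put
$(z)_m=\prod_{i=0}^{m-1}(1-L^iz)$ and $\gb mj=E({\rm G}(j,m))$.

The {\em jumps} of $\lambda\in\calp_k$ are the numbers
$i_a=n-k+a-\lambda_a$, $1\le a\le k$. For $0\le t\le n$ let $r_\lambda(t)$
be the number of jumps $\le t$, and extend $r_\lambda$ to $\gz$ by
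$r_\lambda(t+n)=r_\lambda(t)+k$. With respect to a complete flag $(V_t)$
we have $\Omega_\lambda=\{W\mid\dim W\cap V_t=r_\lambda(t)\}$. Moreover
\begin{equation}\label{area}
  |\mu|-|\lambda|=\sum_{t=1}^{n-1}\big(r_\mu(t)-r_\lambda(t)\big).
\end{equation}
The $k$-planes with jump set $I'$ that contain a given $j$-plane with
jump set $I$ form a Schubert cell of ${\rm G}(k-j,n-j)$ if $I\subset I'$,
and otherwise there are none. So, labelling cells by jump sets, the
average used in the introduction is
\begin{equation}\label{radon}
  (\rho_j\ph)(I)=\gb{n-j}{k-j}^{-1}\sum_{I'\supset I,\ |I'|=k}
  L^{\sharp\{(i,t)\,\mid\,i\in I'\setminus I,\ t\notin I',\ 1\le t<i\}}
  \,\ph(I').
\end{equation}

The factor $\zeta_k$ has the following meaning \cite{Bi}. Let $\bar S$ be
a bundle of rank $k$ and choose a complete flag of subbundles. A subsheaf
of rank $k$ determines effective divisors $D_1,\ldots,D_k$ through the
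graded pieces. The subsheaves with given divisors form an iterated affine
bundle of dimension $\sum(k-a)\deg D_a$. Hence the generating series of
all rank $k$ subsheaves of $\bar S$ by colength is $\zeta_k(z)$. For those
with cokernel supported at one given point it is $1/(z)_k$, and in
colength $m$ they form a variety of dimension $(k-1)m$. After stratifying
the base, the same count applies to families of bundles $\bar S$.

\begin{lemma}\label{smooth}
The stack of injections $S\to F$ of bundles of ranks $k,n$ and degrees
$-d,D$ is smooth, of relative dimension $nd+kD-k(n-k)(g-1)$ over the stack
of the bundles $F$. Over it consider the bundle of flags $(W_i)$ in
$S_{p_\nu}$ and $(V_i)$ in $F_{p_\nu}$, $\nu=1,\ldots,s$, of prescribed
weakly increasing dimensions. The conditions that each $W_i$ be mapped
into $V_i$ define a smooth substack of the expected codimension.
\end{lemma}
\pf
Deformations of $S\to F$ are governed by the complex of sheaves
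${\mathcal K}=[\End S\oplus\End F\to\Hom(S,F)]$, placed in degrees $0$
and $1$. Its differential has torsion cokernel, so
${\mathbb H}^2({\mathcal K}(-Z))=0$ for every effective divisor $Z$. For
$Z=0$ this gives smoothness, and Riemann--Roch gives the dimension. For
$Z=\sum p_\nu$ it shows that restriction to the marked points is a smooth
morphism to $[\Hom(\cz^k,\cz^n)/{\rm GL}_k\times{\rm GL}_n]^s$. On
$\Hom(\cz^k,\cz^n)$, for fixed flags, the conditions are linear and of
the expected codimension.
\qed

The stack $\calb$ of bundles $F$ with complete flags at the $p_\nu$ is
smooth and irreducible. {\em General} will mean outside a countable union
of proper closed substacks of $\calb$. By generic smoothness, the fibres
of the stacks in Lemma~\ref{smooth} over a general point of $\calb$ are
empty or smooth of the expected dimension. This applies to the Quot
scheme $Q_d$ of all subsheaves of $F$ of rank $k$ and degree $-d$, and to
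$M_d(\bflm)$. We also have $\mu_{\min}(F)\ge\lfloor D/n\rfloor$ for the
smallest Harder--Narasimhan slope, since this open condition holds for a
suitable sum of line bundles.


\section{A formula for the $\chi_y$-genus}
The coefficients in Theorem~\ref{main}(b) are polynomials in $y$, so we
may take $y\ne1$ to be a complex number. Put
\[
  f(x)=\frac{1-e^{-(1-y)x}}{1-ye^{-(1-y)x}}=x+\ldots,
\]
and let ${\rm td}_f$ be the multiplicative class of $x/f(x)$. By
Hirzebruch's theorem $E(X)(y,1)=\int_X{\rm td}_f(T_X)$ for $X$ smooth and
projective. With $\xi_a=f(x_a)$ one has
\begin{equation}\label{addition}
  f'(x_a)=(1-\xi_a)(1-y\xi_a),\qquad
  f(x_a-x_b)=\frac{\xi_a-\xi_b}{R_{ab}}.
\end{equation}
On $Q_d$ let $x_1,\ldots,x_k$ be the Chern roots of $S_p^*$, for any
$p\in C$.

\begin{prop}\label{local}
For every symmetric power series $\Pi(x_1,\ldots,x_k)$,
\[
  \sum_dz^d\int_{Q_d}\Pi\cdot{\rm td}_f(T_{Q_d})
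  =\sum_\xi(\xi_1\cdots\xi_k)^{-D}J^{g-1}\,\Pi\big(f^{-1}(\xi)\big).
\]
\end{prop}
\pf
For any bundle $F$ the Quot scheme has a deformation invariant virtual
class with virtual tangent bundle $R\Hom(S,F/S)$, see \cite{MO},
\cite{MR}. We may thus replace $F$ by a sum of line bundles
$A_1\oplus\ldots\oplus A_n$, of degrees $D_1,\ldots,D_n$. Let $\cz^*$ act
on $A_i$ with weight $i\eps$ and apply virtual localization \cite{GP}. A
fixed component consists of subsheaves of $k$ of the summands, say of the
first $k$, and equals $\prod_aC^{(d_a)}$. On it
$S^*=\bigoplus\caln_a$, with $\caln_a$ of degree $\delta_a=d_a-D_a$.
We have $x_a=\eta_a-a\eps$, where $\eta_a$ is the class of the divisors
containing $p$. The virtual tangent bundle is
\[
  \sum_{a,i}R\Gamma(\caln_a\otimes A_i)
  -\sum_{a,b}R\Gamma(\caln_a\otimes\caln_b^{-1}),
\]
and its fixed part is the tangent bundle of the component.

Let $\alpha^a_r,\beta^a_r\in H^1(C^{(d_a)})$, $1\le r\le g$, come from a
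symplectic basis of $H^1(C)$, and put
$\theta_{ab}=\frac12\sum_r(\alpha^a_r\beta^b_r+\alpha^b_r\beta^a_r)$. By
Grothendieck--Riemann--Roch each summand above has Chern character
$e^x(m-\theta)$. Here $m$ is its rank, and $(x,\theta)$ is
$(x_a+i\eps,\theta_{aa})$ or
$(x_a-x_b,\theta_{aa}+\theta_{bb}-2\theta_{ab})$ respectively. On such a
summand the multiplicative class of a series $h$ equals
$h(x)^m\exp(-\theta h'(x)/h(x))$. Put
\begin{align*}
  B_a&=\prod_if(x_a+i\eps)\prod_{b\ne a}\frac{f(x_b-x_a)}{f(x_a-x_b)},
  \qquad H=\Big(\frac{\partial\log B_a}{\partial x_b}\Big)_{a,b},\\
  \Gamma&=\Pi\cdot\prod_{a,i}f(x_a+i\eps)^{g-1-D_i}
  \prod_{a\ne b}f(x_a-x_b)^{1-g}.
\end{align*}
The matrix $H$ is symmetric, and the component contributes
\[
  \int\Gamma\cdot\prod_aB_a^{-\delta_a}\eta_a^{d_a+1-g}\cdot
  \exp\Big(\sum_{a,b}H'_{ab}\theta_{ab}\Big),\qquad
  H'=H-{\rm diag}(\eta_a^{-1}).
\]
Both $H'$ and the factor in front of the exponential are regular at
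$\eta=0$.

Under the integral over $C^{(d_a)}$, a product of $m$ distinct pairs
$\alpha^a_r\beta^a_r$ may be replaced by $\eta_a^m$, and every other
monomial in the odd classes by zero \cite{Ma}. For fixed $r$ the part of
$\exp(\sum H'_{ab}\alpha_r^a\beta_r^b)$ made of such pairs is
$\sum_I\det(H'_{II})\prod_{a\in I}\alpha_r^a\beta_r^a$. So the
exponential may be replaced by
$\det(1+{\rm diag}(\eta_a)H')^g=(\eta_1\cdots\eta_k\det H)^g$, and the
contribution becomes
\[
  {\rm Res}_{\eta=0}\ \Gamma\cdot(\det H)^g\prod_aB_a^{-\delta_a}\,
  d\eta_1\ldots d\eta_k.
\]
Each $B_a$ is a unit times $\eta_a$, and
$\det H\,d\eta=\prod dB_a/B_a$. The residue is therefore the coefficient
of $\prod B_a^{\delta_a}$ in the expansion of $\Gamma(\det H)^{g-1}$ in
the coordinates $B_a$. Multiplying by $z^{\sum\delta_a}$ and summing
amounts to setting all $B_a=z$. Hence the equivariant series is the sum
of $\Gamma(\det H)^{g-1}$ over the unordered solutions of
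$B_1=\ldots=B_k=z$ in $\cz((\eps))[[z]]$ that have distinct entries.

It remains to set $\eps=0$. Let $A=\cz[[z,\eps]]$. The algebra
$A[[x]]/(B_a-z)$ is free of rank $n^k$ over $A$. For $\eps=0$ it has $n^k$
distinct geometric points over $\cz((z))$, one for each choice of leading
terms $x_a\sim((-1)^{k-1}z)^{1/n}$. So it is finite \'etale over the local
ring $A_{(\eps)}$. The locus $x_a=x_b$ is the fixed locus of an
automorphism of this cover, hence open and closed. On the complement of
these loci $\Gamma(\det H)^{g-1}$ is regular, so it has a trace in
$A_{(\eps)}$. We have shown that the image of this trace in
$\cz((\eps))((z))$ is $k!$ times the equivariant series, which lies in
$A[z^{-1}]$. The two are thus equal in the quotient field of $A$. Now
reduce modulo $\eps$ and use (\ref{addition}).
\qed

\noindent{\em Proof of Theorem~\ref{main}(b).}
Let $N_d\subset Q_d$ be the locus where each $S_{p_\nu}\to F_{p_\nu}$ is
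injective with image in $\Omega_{\mu^\nu}$. Passing to saturations gives
\[
  \sum_dE(N_d)z^d=(z)_k^s\,\langle1_{\mu^1},\ldots,1_{\mu^s}\rangle_k.
\]
Consider one marked point $p$, with partition $\mu$ and jumps $i_a$. The
condition at $p$ says that there is a complete flag $(W_a)$ in $S_p$ such
that $W_a$ maps into $V_{i_a}$ but not into $V_{i_a-1}$. This flag is
unique. By inclusion and exclusion, $E(N_d)$ is thus an alternating sum
over the loci in a flag bundle over $Q_d$ on which, at every marked
point, $W_a$ maps into $V_{i_a-\epsilon_a}$, $\epsilon_a\in\{0,1\}$. By
Lemma~\ref{smooth} these are smooth zero loci of the expected
codimension. If $x_a=c_1((W_a/W_{a-1})^*)$, the normal bundle has the
Chern root $x_a$ with multiplicity $n-i_a+\epsilon_a$. The relative
tangent bundle of the flag bundle has the roots $x_a-x_b$, $a<b$. After
pushing down to $Q_d$, the point $p$ contributes the factor
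\[
  \sum_{\sigma\in{\mathfrak S}_k}\sigma\Big(
  \frac{\prod_af(x_a)^{n-i_a}(1-f(x_a))}{\prod_{a<b}f(x_a-x_b)}\Big)
\]
to the integrand. Since $n-i_a=\mu_a+k-a$, this is $(z)_k\Psi_\mu$, and
Proposition~\ref{local} applies.
\qed


\section{Small resolutions}
We first work at one marked point $p$, with local parameter $\varpi$,
flag $(V_t)$ and partition $\lambda$. A {\em lattice} is an
$\calo_{C,p}$-lattice in the generic fibre of $F$. The flag defines
lattices $\Lambda_t$, $t\in\gz$: we let $\Lambda_n$ be the stalk of $F$,
$\Lambda_{t-n}=\varpi\Lambda_t$ and $\Lambda_t/\Lambda_0=V_t$.

A {\em profile} is a function $r:\gz\to\gz$ with increments $0$ or $1$ and
$r(t+n)=r(t)+k$. Its {\em corners} are the places where an increment $1$
is followed by an increment $0$. We number them $t_i$, with
$t_{i+N}=t_i+n$. Let $\alpha_i$ be the length of the run of ones that
ends at $t_i$, and $\beta_i$ the length of the run of zeros that starts
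there. Call $r$ {\em final} if $\alpha_i\le\beta_i$ for all $i$.

Over one period $\sum\alpha_i=k\le n-k=\sum\beta_i$. So if $r$ is not
final we can fix an $i$ with
\begin{equation}\label{choice}
  \alpha_i>\beta_i,\qquad\alpha_{i+1}\le\beta_{i+1}.
\end{equation}
Between $t_i$ and $t_{i+1}$, and periodically, exchange the $\beta_i$
zeros with the $\alpha_{i+1}$ ones. In the new profile $r'$ these two
corners are replaced by the single corner $t'=t_i+\alpha_{i+1}$, with
runs $\alpha_i+\alpha_{i+1}$ and $\beta_i+\beta_{i+1}$. Given a periodic
chain of lattices indexed by the corners of $r$, we obtain one for $r'$
by choosing a lattice
\[
  \Lambda_{t_i}\subset\Lambda'\subset\Lambda_{t_{i+1}},\qquad
  \dim\Lambda'/\Lambda_{t_i}=\alpha_{i+1}.
\]
Start with $r_\lambda$ and repeat this step until a final profile $r^*$
is reached. The successive choices form a tower of Grassmann bundles, and
they end with a chain $(\Lambda^*_i)$ indexed by the corners $t_i^*$ of
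$r^*$.

Do this at all marked points. A point of $Y_d$ consists of a point in each
of the towers, a subsheaf $S$ of rank $k$ of $F$ over
$C\setminus\{p_1,\ldots,p_s\}$, and at each marked point a periodic chain
of lattices $S_i$ in the generic fibre $S_\eta$ of $S$ with
\[
  S_i\subset\Lambda_i^*,\qquad\dim S_i/S_{i-1}=\alpha_i^*.
\]
Periodic means that $S_{i-N}=\varpi S_i$, where $N$ is the number of
corners of $r^*$ in a period. Extend $\det S$ to a line bundle $\call$ on
$C$ by the stalks $\varpi^{r^*(t_i^*)-k}\det S_i$, which do not depend on
$i$. We require $\deg\call=-d$. Gluing in $S_0\subset\Lambda_0^*$ gives an
injection of bundles on $C$, and the remaining members of the chains are
flags in the fibres as in Lemma~\ref{smooth}. This makes $Y_d$ a
projective scheme. Let $\pi$ be the map that sends a point of $Y_d$ to
$\call$.

The fibres of $\pi$ will be described by polynomials $p_r(c)\in\gz[L]$.
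Here $c=(c_i)_{i\in\gz/N}$ is a vector of integers with
$-\alpha_{i+1}\le c_{i+1}-c_i\le\beta_i$. Suppose first that $r$ is final.
Let $\kappa_1\le\ldots\le\kappa_k$ take each value $i\in\{1,\ldots,N\}$
exactly $\alpha_i+c_i-c_{i-1}$ times. For $\ell_a\ge0$ let $\tau_a(i)$ be
the number of integers $t\equiv i\bmod N$ with
$\kappa_a\le t<\kappa_a+\ell_a$. We put
\begin{equation}\label{pfinal}
  p_r(c)=\sum_{\substack{0\le\ell_1,\ldots,\ell_k<N\\
  \tau_1+\ldots+\tau_k=c}}L^{\sum_{a<b}\tau_a(\kappa_b+\ell_b)}.
\end{equation}
If $r$ is not final, take $i$ and $r'$ as above and put
\begin{equation}\label{pstep}
  p_r(c)=\sum_{c'}L^{\gamma\delta}
  \gb{\alpha_{i+1}+\delta-\gamma}{\delta}
  \gb{\beta_i+\gamma-\delta}{\gamma}\,
  p_{r'}(\ldots,c_{i-1},c',c_{i+2},\ldots).
\end{equation}
Here $\gamma=c_i-c'$ and $\delta=c_{i+1}-c'$, and the sum is over the
integers $c'$ with $0\le\gamma\le\alpha_{i+1}$ and
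$0\le\delta\le\beta_i$. Finally
\begin{equation}\label{Pdef}
  P_\lambda(\mu)=\sum_{m\ge0}
  p_{r_\lambda}\big((r_\mu(t_i)-r_\lambda(t_i)+m)_i\big)\,z^m.
\end{equation}
This sum is finite, because (\ref{pfinal}) vanishes unless all
$c_i\le k$.

Now let $\call=(\det\bar S)(-\sum m_qq)$, where $\bar S$ is the subbundle
of $F$ with generic fibre $S_\eta$. For a lattice $\Lambda$ at $p$ let
$h(\Lambda)-k$ be the length, with sign, of $\det(S_\eta\cap\Lambda)$ over
the stalk of $\call$. If $\bar S_p\in\Omega_\mu$ and $m=m_p$, then
$h(\Lambda_t)=r_\mu(t)+m$. We call
$c(t)=h(\Lambda_t)-r_\lambda(t)$ the {\em depth} and put $c_i=c(t_i)$. The
fibre of $\pi$ over $\call$ is a product over the points of $C$. Let
$X(c)$ be the factor that belongs to $p$.

\begin{lemma}\label{fibre}
$X(c)$ is empty unless $c(t)\ge0$ for all $t$, and it is a point if all
$c_i=0$. For fixed $\mu$ we have
$\sum_mE(X(c))z^m=P_\lambda(\mu)/(z)_k$. If $X(c)\ne\emptyset$ and $c$ is
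not identically zero, then
\[
  2\dim X(c)<\sum_{t=1}^nc(t)=nm+|\mu|-|\lambda|.
\]
\end{lemma}
\pf
Depths at the corners and the varieties $X(c)$ make sense at every stage
of the construction. We follow the construction backwards, and prove
along the way that
\begin{equation}\label{half}
  2\dim X(c)\le\sum_ic_i(\alpha_i+\beta_i),
\end{equation}
with strict inequality if all $c_i$ are equal and positive.

Let $r$ be final. Then $X(c)$ consists of the subchains of
$(S_\eta\cap\Lambda_i^*)$ of colengths $c_i$. In an adapted basis this
chain is a sum of $k$ chains of rank one, the $a$-th of which jumps at
the indices $\equiv\kappa_a$. The subchains of the $a$-th summand are its
shifts by $\ell_a\ge0$. They have colengths $\tau_a(i)$ and are freely
generated by one element with index $\kappa_a+\ell_a$. Filter by partial
sums. The subchains whose graded pieces have given shifts $\ell_a$ then
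form an affine space of dimension $\sum_{a<b}\tau_a(\kappa_b+\ell_b)$,
since the $b$-th generator may be changed by any element of the preceding
summands modulo the subchain. Adding $N$ to $\ell_a$ raises every $c_i$
by $1$ and this dimension by $k-a$. This accounts for (\ref{pfinal}) and
for the factor $1/(z)_k$. Exactly $\alpha_i$ of the numbers
$\kappa_b+\ell_b$ are $\equiv i$. The dimension is therefore at most
$\sum_i\alpha_ic_i-c_{\kappa_1+\ell_1}$, and (\ref{half}) follows from
$\alpha_i\le\beta_i$.

Let $r$ not be final. The space $\Lambda_{t_{i+1}}/\Lambda_{t_i}$ has
dimension $\alpha_{i+1}+\beta_i$, and $S_\eta$ induces in it a subspace of
dimension $\alpha_{i+1}+c_{i+1}-c_i$. The lattice $\Lambda'$ has depth
$c'=h(\Lambda')-r'(t')$ if and only if it meets this subspace in dimension
$\alpha_{i+1}-\gamma$. These $\Lambda'$ form a variety whose
$E$-polynomial is the coefficient in (\ref{pstep}). Its dimension is
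$\beta_i\gamma+\alpha_{i+1}\delta-\gamma\delta$. By (\ref{choice}), twice
this number is at most
\[
  \gamma(\alpha_i+\beta_i)+\delta(\alpha_{i+1}+\beta_{i+1})-2\gamma\delta.
\]
Adding (\ref{half}) for $r'$ gives (\ref{half}) for $r$. If the $c_i$ are
equal and positive, then either $\gamma=\delta>0$ or the new depths are
again equal and positive. In both cases the inequality is strict.

Since $c'\le c_i,c_{i+1}$, the same induction shows that $X(c)$ is empty
unless all $c_i\ge0$, and is a point if all $c_i=0$. Between two
consecutive corners, $h(\Lambda_t)$ is bounded below by the function with
the same end values that takes its increments $0$ first. Hence $c_i\ge0$
for all $i$ implies $c(t)\ge0$ for all $t$. Summing this lower bound over
a period gives
\[
  \sum_{t=1}^nc(t)\ge\sum_ic_i(\alpha_i+\beta_i)
  +\frac12\sum_i(c_{i+1}-c_i)^2.
\]
Together with (\ref{half}) this proves the last assertion when some $c_i$
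is non-zero. When all $c_i$ vanish it is obvious. The value of
$\sum c(t)$ comes from (\ref{area}).
\qed

In particular $m=c(n)\ge0$, so $\call$ is a subsheaf of $\bigwedge^kF$.
We also see that the matrix $(P_\lambda(\mu))$ is unitriangular modulo
$z$.

\begin{prop}\label{small}
$Y_d$ is empty or smooth of pure dimension $e$, and
$\pi:Y_d\to\Mbar_d(\bflm)$ is a small resolution.
\end{prop}
\pf
Let $\caly\to\calb$ be the universal family of the $Y_d$. If we keep only
the final chains and the subsheaf data, we obtain a stack that is smooth
of pure dimension by Lemma~\ref{smooth}. The forgotten lattices are
recovered step by step, each time by refining a periodic chain. So
$\caly$ is a tower of flag bundles over that stack, and is smooth of pure
dimension as well. The locus where all depths and all $m_q$ vanish is
open and not empty, and it maps bijectively to the universal family of the
$M_d(\bflm)$. Thus $\dim\caly=\dim\calb+e$, and the first claim follows
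from generic smoothness.

Stratify the image of $\pi$ by the partitions $\mu^\nu$ of $\bar S$, the
numbers $m_{p_\nu}$, and the multiplicities $m_q>0$ at unmarked points.
All the varieties $M_{d'}(\bfmu)$ have the expected dimension. A stratum
therefore has dimension
\[
  e-\sum_\nu\big(nm_{p_\nu}+|\mu^\nu|-|\lambda^\nu|\big)-\sum_q(nm_q-1).
\]
The factor of the fibre at $q$ has dimension $(k-1)m_q$, and
$2(k-1)m_q<nm_q-1$ because $2k\le n$. With Lemma~\ref{fibre} we conclude
that over every stratum other than $M_d(\bflm)$, twice the fibre dimension
is less than the codimension. Over $M_d(\bflm)$ the map $\pi$ is
bijective, hence an isomorphism. So $\pi^{-1}(M_d(\bflm))$ is dense in
$Y_d$, the image of $\pi$ is $\Mbar_d(\bflm)$, and $\pi$ is small.
\qed

It follows that $\IH^*(\Mbar_d(\bflm))=H^*(Y_d)$ as Hodge structures.
Summing over the fibres of $\pi$ with Lemma~\ref{fibre} gives
$\sum E(Y_d)z^d=\langle P_{\lambda^1},\ldots,P_{\lambda^s}\rangle_k$.
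This proves Theorem~\ref{main}(a).


\section{A Lefschetz theorem}
Put $Z(z)=\sum_dE(Y_d)z^d$. The coefficient of $z^d$ has degree $2e(d)$
unless it vanishes. We show that multiplication by a fixed polynomial
lowers this to $e(d)$ plus a constant.

\begin{prop}\label{lefschetz}
The coefficient of $z^d$ in $\prod_{j=0}^{k-1}(1-L^{n-j}z)\cdot Z(z)$ has
degree at most $e(d)+k(n-k+1)$.
\end{prop}
Choose an unmarked point $x\in C$, and let $U_d\subset Y_d$ be the open
set on which $S_x\to F_x$ is injective. The proposition will follow from
two lemmas on the cohomology of $U_d$.

\begin{lemma}\label{vanish}
$H^i_c(U_d,\qz)=0$ for $i<e(d)-k(n-k)$.
\end{lemma}
\pf
The line bundle $\call_x^*$ is ample on the scheme of rank one subsheaves
$\call\subset\bigwedge^kF$ of degree $-d$. To see this, embed
$\bigwedge^kF$ in a sum of copies of a line bundle of large degree. The
scheme becomes a closed subscheme of the bundle of lines in a sum of
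Picard bundles over ${\rm Pic}^{-d}(C)$. If the Poincar\'e bundle is
normalized at $x$, then $\call_x^*=\calo(1)$, and the dual of the Picard
bundle is ample (\cite{FL}, or \cite[VII.2]{ACGH}).

Let $\bar U\subset\Mbar_d(\bflm)$ be the open set where
$\call_x\to\bigwedge^kF_x$ is not zero, so that $U_d=\pi^{-1}(\bar U)$.
Under the evaluation map ${\rm ev}:\bar U\to{\rm G}(k,F_x)$, the preimage
of a standard chart is the complement of the zero set of a section of
$\call_x^*$. Hence ${\rm ev}$ is affine. The complex $R\pi_*\qz[e]$ is
perverse by Proposition~\ref{small}. By Artin's theorem
\cite[4.1.2]{BBD}, $R{\rm ev}_!R\pi_*\qz[e]$ lies in perverse degrees
$\ge0$. It therefore has no cohomology in degrees below $-k(n-k)$.
\qed

\begin{lemma}\label{weights}
All weights of $H^i_c(U_d,\qz)$ are $\ge i-k$, and
$\sum_dE(U_d)z^d=(z)_kZ(z)$.
\end{lemma}
\pf
Let $U_d^0\to Y_d$ be the bundle of complete flags $(W_a)$ in $S_x$, and
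let $U_d^r\subset U_d^0$ be the open set where $W_r\to F_x$ is injective.
We claim that $U_d^{r-1}\setminus U_d^r$ is an affine bundle of rank $r-1$
over $U_{d-1}^{r-1}$. At a point of this set the kernel of $W_r\to F_x$ is
a line $l$ complementary to $W_{r-1}$. Let $S\subset S'\subset F$ be the
modification of length one at $x$ for which $l$ is the kernel of
$S_x\to S'_x$. The images of the $W_a$, together with $S'_x$, form a
complete flag $(W'_a)$, and we obtain a point of $U^{r-1}_{d-1}$.
Conversely, $S$ is the kernel of $S'\to S'_x/W'_{k-1}$, and $W_a$ is the
preimage of $W'_{a-1}$ for $a\ge r$. The only remaining choice is that of
a complement $W_{r-1}$ to $l$ in $W_r$. This proves the claim.

We obtain exact sequences of mixed Hodge structures
\[
  H_c^{i-2r+1}(U^{r-1}_{d-1})(1-r)\longrightarrow H^i_c(U^r_d)
  \longrightarrow H_c^i(U_d^{r-1}).
\]
As $U_d^0$ is smooth and projective, induction on $r$ shows that
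$H^i_c(U_d^r)$ has weights $\ge i-r$. The claim also shows that passing
from $r-1$ to $r$ multiplies the generating series by $1-L^{r-1}z$.
Finally, $U_d^k$ is the flag bundle over $U_d$.
\qed

\noindent{\em Proof of Proposition~\ref{lefschetz}.}
By the two lemmas, the coefficient of $z^d$ in $(z)_kZ(z)$ contains only
monomials of degree $\ge e(d)-k(n-k+1)$. Substitute $u^{-1},v^{-1}$ for
$u,v$ and multiply by $L^{e(d)}$. By Poincar\'e duality this turns
$E(Y_{d-m})$ into $L^{nm}E(Y_{d-m})$. The result is thus the coefficient
in the proposition, and its degree is at most $e(d)+k(n-k+1)$.
\qed


\section{Residues}
In view of Proposition~\ref{lefschetz} we need the residues of $Z$ at the
points $L^{j-n}$. We first compute them without Schubert conditions, but
for an arbitrary family of bundles.

For sequences $A=(A_0,A_1,\ldots)$ of Laurent series or of rational
functions in $z$, with $A_0$ constant, define an associative product by
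\[
  (A*A')_k(z)=\sum_{j+r=k}L^{jr(g-1)}A_j(L^{-r}z)\,A'_r(L^jz).
\]
The generating sequence of a family of bundles records the part of rank
$k$ and degree $-d$ in the coefficient of $z^d$ in $A_k$. If $A$ and $A'$
are generating sequences, then $A*A'$ is that of the stack of extensions
with quotient $S$ in the first family and subbundle $S'$ in the second.
Indeed, the fibres $[{\rm Ext}^1(S,S')/\Hom(S,S')]$ of that stack have
$E=L^{-\chi(S,S')}$.

Fix an integer $m$. Let $\calf$ be the class of bundles with all
Harder--Narasimhan slopes $\le m$. Let $\calt$ be the class of coherent
sheaves with all slopes $>m$, torsion being allowed. Let $\Phi$ and $T$
be the generating sequences of $\calf$ and of the bundles in $\calt$. So
$\Phi_k$ is a Laurent series in $z$, $T_k$ is one in $z^{-1}$, and
$\Phi_0=T_0=1$. The stack of all bundles of rank $k>0$ and fixed degree
has $E=w_k$, by \cite{BD} and the functional equation of $\zeta$. The
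Harder--Narasimhan filtration therefore gives
\begin{equation}\label{HN}
  (\Phi*T)_k=w_k\sum_{d\in\gz}z^d\qquad(k>0),
\end{equation}
where each coefficient on the left is a convergent sum. For a rational
function $h$ write ${\rm res}_jh=\lim_{z\to L^j}(1-L^{-j}z)h(z)$. Poles at
$0$ and $\infty$ are disregarded in what follows.

\begin{lemma}\label{phi}
$\Phi_k$ and $T_k$ are expansions of rational functions with at most
simple poles, at $1,L,\ldots,L^{k-1}$ and at $1,L^{-1},\ldots,L^{1-k}$
respectively. As rational functions they satisfy $\Phi*T=1$. Let
$0\le j<k$ and $A=\Phi*X$, where $X_a(L^{k-a}z)$ is regular at $z=L^j$ for
all $a\le k$. Then
\begin{equation}\label{res}
  {\rm res}_jA_k=w_{k-j}\,L^{j(k-j)(g-1)}A_j(L^k).
\end{equation}
\end{lemma}
\pf
We use induction on $k$. Consider a term $\Phi_j(L^{-r}z)T_r(L^jz)$ of
(\ref{HN}) with $j,r>0$. It is the expansion on $|z|=1$ of a rational
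function with simple poles among the $L^{\pm i}$, $0<i<k$. By partial
fractions its coefficients are linear combinations of the $L^{-id}$ for
$d\gg0$, and of the $L^{id}$ for $d\ll0$. The coefficients of $T_k$ vanish
for $d\gg0$ and those of $\Phi_k$ for $d\ll0$. So (\ref{HN}) gives the
statement on the poles, and also ${\rm res}_0\Phi_k=w_k$. Multiplication
by a common denominator divisible by $1-z$ annihilates the right-hand side
of (\ref{HN}). Thus $(\Phi*T)_k=0$ as a rational function.

For $A=\Phi*X$ we have
\[
  {\rm res}_jA_k=\sum_{a=0}^jL^{a(k-a)(g-1)}\,
  {\rm res}_{j-a}\Phi_{k-a}\cdot X_a(L^{k+j-a}).
\]
For $a>0$ insert (\ref{res}) for $\Phi_{k-a}$, which is known by
induction, and use $a(k-a)+(j-a)(k-j)=a(j-a)+j(k-j)$. One finds that the
difference of the two sides of (\ref{res}) for $A$ is $X_0$ times the same
difference for $\Phi$. The latter vanishes for $j=0$, as we have seen. For
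$j>0$ it vanishes because we may take $X=T$ and $A=1$.
\qed

\begin{prop}\label{family}
Let $(G_h)$ be a family of bundles of rank $n$ and degree $D'$ on $C$,
parametrized by a variety. Let $Z_0,Z_1,\ldots$ be the generating sequence
of the pairs $(h,S)$ with $S$ a subsheaf of $G_h$. For $2k\le n$ the
series $Z_k$ is rational, with at most simple poles at $L^{-j}$ and
$L^{j-n}$, $0\le j<k$, and
\[
  \lim_{z\to L^{j-n}}(1-L^{n-j}z)Z_k(z)
  =L^{(k-j)(D'-(n-j)(g-1))}\,w_{k-j}\,Z_j(L^{k-n}).
\]
If $\mu_{\min}(G_h\otimes K_C^{-1})\ge m_0$ for all $h$, then $Z_k$ has
degree $\le-km_0$ in $z$.
\end{prop}
\pf
Choose $m\ge m_0$ so large that all $G_h$ lie in $\calf$. We count the
pairs $(h,S\to G_h)$, with $S\in\calf$ and an arbitrary homomorphism, in
two ways. Since $S$ is an extension of the image by the kernel, their
generating sequence is $Z*\Phi$.

On the other hand, Serre duality gives
\[
  \dim\Hom(S,G_h)=\chi(S,G_h)+\dim\Hom(G_h\otimes K_C^{-1},S).
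\]
Given a homomorphism $G_h\otimes K_C^{-1}\to S$, let $S'\subset S$ be the
preimage of the largest subsheaf of the cokernel that lies in $\calt$.
Then $S'$ and $S/S'$ lie in $\calf$. So these homomorphisms have
generating sequence $\Phi*\Theta$, where $\Theta$ counts the pairs
$(h,G_h\otimes K_C^{-1}\to S')$ with $S'\in\calf$ and cokernel in $\calt$.
Such an $S'\ne0$ has slope between $m_0$ and $m$. Hence $\Theta_r$ is a
Laurent polynomial of degree $\le-rm_0$. The weight $L^{\chi(S,G_h)}$
defines the automorphism $(\sigma A)_r(z)=L^{r(D'-n(g-1))}A_r(L^nz)$ of
the product $*$. We have shown that $Z*\Phi=\sigma(\Phi*\Theta)$. By
Lemma~\ref{phi} the $Z_k$ are therefore rational, and
\[
  \sigma^{-1}Z=\Phi*X,\qquad X=\Theta*\sigma^{-1}T.
\]
The poles of $X_a(L^{k-a}z)$ are simple and lie among
$L^{n-k+1},\ldots,L^n$. They are distinct from $1,\ldots,L^{k-1}$. This
gives the poles of $Z_k$, and (\ref{res}) gives the residues. Finally,
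$T_r$ has degree $\le-rm_0$ in $z$. By $\Phi*T=1$ so has $\Phi_r$, and
hence so has $Z_r$.
\qed

Schubert conditions can be expressed through families of modifications of
$F$. This leads to the result of the present chapter.

\begin{theorem}\label{residue}
Let $2k\le n$. For functions $\ph_\nu:\calp_k\to\qz(L)$ the series
$\langle\ph_1,\ldots,\ph_s\rangle_k$ is rational, of degree at most
$k(2g-2+s-\lfloor D/n\rfloor)$ in $z$. Its product with
$(z)_{n-k}^s\prod_{j<k}(1-L^jz)(1-L^{n-j}z)$ is a Laurent polynomial. For
$0\le j<k$,
\begin{multline*}
  \lim_{z\to L^{j-n}}(1-L^{n-j}z)\langle\ph_1,\ldots,\ph_s\rangle_k\\
  =L^{(k-j)(D-(n-j)(g-1))}\,w_{k-j}\,
  \langle\rho_j\ph_1,\ldots,\rho_j\ph_s\rangle_j(L^{k-n}).
\end{multline*}
\end{theorem}
\pf
Put $\epsilon_a=(-1)^aL^{a(a-1)/2}$. For a $k$-plane $W$ and any subspace
$W_0$ of $\cz^n$ we have
\begin{equation}\label{moebius}
  \sum_{a=0}^{n-k}\epsilon_az^a
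  \int_{W'\supset W,\ \dim W'=k+a}z^{\dim W_0/(W_0\cap W')}\,dE
  =\begin{cases}(z)_{n-k}&\mbox{if }W_0\subset W,\\0&\mbox{otherwise.}
  \end{cases}
\end{equation}
Both sides are polynomials in $L$ and $z$, so this may be checked by
counting subspaces over a field with $L$ elements. There the summand
belonging to $W'$ is $\epsilon_az^{n-k}z^{-{\rm codim}(W_0+W')}$, and the
$L$-binomial theorem gives
\[
  z^{-{\rm codim}(W_0+W')}=\sum_{W''\supset W_0+W'}\
  \prod_{0\le i<{\rm codim}\,W''}(z^{-1}-L^i).
\]
As $\epsilon_a$ is the M\"obius function of the lattice of subspaces, only
$W''=W$ survives the summation over $W'$. This proves (\ref{moebius}).

By linearity we may assume $\ph_\nu=1_{\mu^\nu}$. For
$a=(a_1,\ldots,a_s)$ consider the bundles
$\ker(F\to\bigoplus F_{p_\nu}/W'_\nu)$, parametrized by all pairs
$W_\nu\subset W'_\nu$ with $W_\nu\in\Omega_{\mu^\nu}$ and
$\dim W'_\nu=k+a_\nu$. They have degree $D-s(n-k)+|a|$ and contain
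$F(-\sum p_\nu)$. Let $Z^a$ be the generating sequence of their
subsheaves. The intersection of such a bundle with a subbundle
$\bar S\subset F$ has colength
$\sum\dim\bar S_{p_\nu}/(\bar S_{p_\nu}\cap W'_\nu)$ in $\bar S$. So
(\ref{moebius}) gives, for all $j\le k$,
\[
  \sum_a\epsilon_{a_1}\cdots\epsilon_{a_s}\,z^{|a|}Z^a_j(z)
  =(z)_{n-k}^s\gb{n-j}{k-j}^s
  \langle\rho_j\ph_1,\ldots,\rho_j\ph_s\rangle_j.
\]
The case $j=k$ and Proposition~\ref{family} give the assertions on the
denominator and the degree. Now take the residue at $L^{j-n}$ in that
case. The dependence on $D'$ in Proposition~\ref{family} changes the factor
$L^{(j-n)|a|}$ into $L^{(k-n)|a|}L^{-s(k-j)(n-k)}$. We thus obtain a
multiple of the left-hand side for $j$, evaluated at $z=L^{k-n}$. The
formula follows, because
\[
  (L^{j-n})_{n-k}=L^{-(k-j)(n-k)}\gb{n-j}{k-j}(L^{k-n})_{n-k}\ne0.
\]
\qed


\section{Hodge numbers}
{\em Proof of Theorem~\ref{main}(c).}
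Let $Z=\langle P_{\lambda^1},\ldots,P_{\lambda^s}\rangle_k$, and let $c_j$
be the limit of $(1-L^{n-j}z)Z(z)$ at $z=L^{j-n}$. By
Theorem~\ref{residue} the right-hand side of (c) is
$\sum_jc_jL^{(n-j)d}$. Put
\[
  \Delta=\prod_{j<k}(1-L^{n-j}z),\qquad G=\Delta Z=\sum_dG_dz^d.
\]
By Proposition~\ref{lefschetz} the series $G$ converges at each $L^{j-n}$,
since $2(n-j)>n$. Its sum is the value of the rational function $G$, as
one sees on multiplying by a denominator that does not vanish there.

Write $1/\Delta=\sum_jA_j/(1-L^{n-j}z)$, and put
$h_m=\sum_jA_jL^{(n-j)m}$ for all $m\in\gz$. Then $c_j=A_jG(L^{j-n})$, so
\[
  E(Y_d)=\sum_{m\ge0}h_mG_{d-m},\qquad
  \sum_jc_jL^{(n-j)d}=\sum_{m\in\gz}h_mG_{d-m}.
\]
The series $-\sum_{m>0}h_{-m}z^{-m}$ is the expansion of $1/\Delta$ at
infinity. Hence $h_{-m}=0$ for $0<m<k$, and for $m\ge k$
\[
  \deg h_{-m}\le-k(2n-k+1)-2(n-k+1)(m-k).
\]
With Proposition~\ref{lefschetz} and $e(d+m)=e+nm$ we find
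\[
  \deg(h_{-m}G_{d+m})\le e-(n-2k+2)(m-k)\le e.
\]
So the two sums differ by an element of degree $\le e$.
\qed

\noindent{\em End of the proof of Theorem~\ref{main}.}
Suppose that the rational functions $\langle\ \rangle_j$ are known for
$j<k$. Then (c) gives the numbers $h^{p,q}(Y_d)$ with $p+q>e$, and
Poincar\'e duality gives those with $p+q<e$. For each $p$ only
$h^{p,e-p}$ remains. It is determined by the sum
$\sum_q(-1)^{p+q}h^{p,q}$, which is given by (a) and (b). Since
$(P_\lambda(\mu))$ is unitriangular modulo $z$, each coefficient of
$\langle1_{\mu^1},\ldots,1_{\mu^s}\rangle_k$, and hence each
$E(M_d(\bfmu))$, now follows in finitely many steps. By the bounds in
Theorem~\ref{residue}, finitely many coefficients determine the rational
functions $\langle\ \rangle_k$. This completes the induction.
\qed

\begin{rem}\rm
As an illustration take ${\rm G}(2,4)$ and all $\lambda^\nu=(1)$. The
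profile is final, and
$P_{(1)}(W)=(1-z)\frac{L^c-1}{L-1}+z(1+L)$ with $c=\dim W\cap V_2$. One
finds $P_{(1),0}=(1+L)/L^2$. The function $P_{(1),1}$ equals $(1+L)/L$ on
the lines in $V_2$ and $(1+L)/L^2$ on the other lines.

For $g=d=D=0$ and $s=1$ the right-hand side of (c) is
$L^4(L^2-L-1)/(L-1)^3=L^3+2L^2+\ldots$. We recover
$\IE=1+2L+2L^2+L^3$ for the three-dimensional quadric cone. For $g=2$,
$D=0$ and $d=s=2$ we have $e=2$. Here (c) gives
$\IE=L^2-2L(u+v)+\ldots$, and (b) gives $\IE(y,1)=168+592y+168y^2$. So the
solutions form a connected surface with $h^{1,0}=2$, $h^{2,0}=169$ and
$h^{1,1}=596$.
\qed
\end{rem}

We conclude by returning to the trivial bundle. For $F=\calo_C^n$ the
space $M_d(\bflm)$ consists of the holomorphic maps $C\to\grass$ of degree
$d$ that take $p_\nu$ into $\Omega_{\lambda^\nu}$. In positive genus this
bundle is not general, and in small degrees the dimension can be wrong.

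\begin{theorem}\label{trivial}
There is a constant $d_0$, depending only on $C$ and $n$, with the
following property. Let $F=\calo_C^n$, let the flags be general, and
suppose $d>e+d_0$. Then $\IH^*(\Mbar_d(\bflm))$ has the same Hodge numbers
as for a general bundle of degree $0$.
\end{theorem}
\pf
Call a subbundle $\bar S\subset F$ {\em special} if
$\Hom(F/\bar S,\bar S\otimes K_C)\ne0$. In that case there is a non-zero
$\phi\in\End(\cz^n)\otimes H^0(K_C)$ such that $\bar S$ lies between the
subbundle $I_\phi\subset F$ generated by the image of $\phi$ and
$\ker\phi$. The bundles $\ker\phi/I_\phi$ form a bounded family and have
rank $\le n-2$. So they all embed in $A^{n-2}$, for one line bundle $A$.
The scheme of subsheaves of $\calo_C^r$ of rank $j$ and degree $-d'$ has
dimension at most $rd'+j(r-j)$, as its tangent spaces at the torus fixed
points show. Hence the special subbundles of degree $-\bar d$ depend on at
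most $(n-2)\bar d+c_0$ parameters, for a constant $c_0$.

Suppose that a point of $Y_d$ has a special $\bar S$, of degree $-\bar d$
and with partitions $\mu^\nu$. Kleiman's transversality theorem gives
$\sum|\mu^\nu|\le(n-2)\bar d+c_0$. By Lemma~\ref{fibre} and (\ref{area})
we have $|\lambda^\nu|\le|\mu^\nu|+(n-1)m_{p_\nu}$. Since $\bar d\ge0$ and
$\sum m_{p_\nu}\le d-\bar d$, it follows that
\[
  nd-k(n-k)(g-1)-e=\sum|\lambda^\nu|\le(n-1)d+c_0.
\]
For suitable $d_0$ this is impossible.

At a point of $\caly$ where $\bar S$ is not special, the map from $\caly$
to the stack of bundles is smooth. Indeed, let
$\phi\in H^0(\End F\otimes K_C)$ annihilate the image of its differential.
At a general point $q\in C$ we can reglue all data to first order by
$\varpi^{-1}\psi$, where $\psi$ is any local endomorphism of $F$ that
preserves $\bar S$. So ${\rm tr}(\psi\phi)$ vanishes at $q$ for all such
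$\psi$. This means $\phi\in\Hom(F/\bar S,\bar S\otimes K_C)=0$.

By generic smoothness over the variety of flags, $Y_d$ is thus empty or
smooth of dimension $e$. The proper map $\caly\to\calb$ is then smooth
along $Y_d$, so $Y_d$ has the Hodge numbers of the general fibre. Finally,
the non-special subbundles form smooth varieties of the expected
dimension. By Kleiman's theorem the strata in the proof of
Proposition~\ref{small} again have the expected dimension, and $\pi$ is a
small resolution.
\qed


\begin{thebibliography}{BFGM}
\small
\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris:
{\em Geometry of algebraic curves I}, Springer 1985.
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne:
{\em Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BD]{BD} K.~Behrend, A.~Dhillon: {\em On the motivic class of the
stack of bundles}, Adv.\ Math.\ 212 (2007).
\bibitem[Be]{Be} A.~Bertram: {\em Towards a Schubert calculus for maps
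from a Riemann surface to a Grassmannian}, Internat.\ J.\ Math.\ 5 (1994);
{\em Quantum Schubert calculus}, Adv.\ Math.\ 128 (1997).
\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory,
I.~Mirkovi\'c: {\em Intersection cohomology of Drinfeld's
compactifications}, Selecta Math.\ 8 (2002).
\bibitem[Bi]{Bi} E.~Bifet: {\em Sur les points fixes du sch\'ema
${\rm Quot}_{\calo_X^r/X/k}$ sous l'action du tore ${\bf G}^r_{m,k}$},
C.~R.\ Acad.\ Sci.\ Paris 309 (1989).
\bibitem[Br]{Br} T.~Bridgeland: {\em Hall algebras and curve-counting
invariants}, J.\ Amer.\ Math.\ Soc.\ 24 (2011); {\em An introduction to
motivic Hall algebras}, Adv.\ Math.\ 229 (2012).
\bibitem[dCM]{dCM} M.~de Cataldo, L.~Migliorini: {\em The hard Lefschetz
theorem and the topology of semismall maps}, Ann.\ Sci.\ \'Ecole Norm.\
Sup.\ 35 (2002).
\bibitem[FL]{FL} W.~Fulton, R.~Lazarsfeld: {\em On the connectedness of
degeneracy loci and special divisors}, Acta Math.\ 146 (1981).
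\bibitem[FRW]{FRW} L.~Feh\'er, R.~Rim\'anyi, A.~Weber: {\em Motivic Chern
classes and K-theoretic stable envelopes}, Proc.\ London Math.\ Soc.\ 122
(2021).
\bibitem[Go]{Go} T.~Goller: {\em A weighted topological quantum field
theory for Quot schemes on curves}, arXiv:1711.01405.
\bibitem[GP]{GP} T.~Graber, R.~Pandharipande: {\em Localization of virtual
classes}, Invent.\ Math.\ 135 (1999).
\bibitem[HM]{HM} M.~Hanzer, G.~Mui\'c: {\em On the images and poles of
degenerate Eisenstein series for ${\rm GL}(n,{\mathbb A}_\qz)$ and
${\rm GL}(n,{\mathbb R})$}, Amer.\ J.\ Math.\ 137 (2015).
\bibitem[Ho]{Ho} Y.~Holla: {\em Counting maximal subbundles via
Gromov--Witten invariants}, Math.\ Ann.\ 328 (2004).
\bibitem[Ka]{Ka} M.~Kapranov: {\em The elliptic curve in the S-duality
theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.
\bibitem[KR]{KR} S.~Kudla, S.~Rallis: {\em A regularized Siegel--Weil
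formula: the first term identity}, Ann.\ of Math.\ 140 (1994).
\bibitem[Ku]{Ku} A.~Kuznetsov: {\em Laumon's resolution of Drinfeld's
compactification is small}, Math.\ Res.\ Lett.\ 4 (1997).
\bibitem[Ma]{Ma} I.~G.~Macdonald: {\em Symmetric products of an algebraic
curve}, Topology 1 (1962).
\bibitem[MO]{MO} A.~Marian, D.~Oprea: {\em Virtual intersections on the
Quot scheme and Vafa--Intriligator formulas}, Duke Math.\ J.\ 136 (2007).
\bibitem[MR]{MR} S.~Monavari, A.~Ricolfi: {\em Hyperquot schemes on
curves: virtual class and motivic invariants}, arXiv:2404.17942.
\bibitem[NS]{NS} N.~Nekrasov, S.~Shatashvili: {\em Bethe/gauge
correspondence on curved spaces}, J.\ High Energy Phys.\ (2015).
\bibitem[OP]{OP} D.~Oprea, R.~Pandharipande: {\em Quot schemes of curves
and surfaces: virtual classes, integrals, Euler characteristics},
Geom.\ Topol.\ 25 (2021).
\bibitem[OSX]{OSX} R.~Ontani, S.~Sinha, W.~Xu: {\em Intersection theory of
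Hyperquot schemes on curves}, arXiv:2512.00578.
\bibitem[ST]{ST} B.~Siebert, G.~Tian: {\em On quantum cohomology rings of
Fano manifolds and a formula of Vafa and Intriligator}, Asian J.\ Math.\ 1
(1997).
\bibitem[St]{St} S.~A.~Str{\o}mme: {\em On parametrized rational curves in
Grassmann varieties}, Lecture Notes in Math.\ 1266, Springer 1987.
\bibitem[SZ]{SZ} S.~Sinha, M.~Zhang: {\em Quantum K-invariants via Quot
schemes II}, arXiv:2410.23486.
\bibitem[Ze]{Ze} A.~Zelevinsky: {\em Small resolutions of singularities of
Schubert varieties}, Funct.\ Anal.\ Appl.\ 17 (1983).
\end{thebibliography}

\end{document}
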